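\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\st}{\mathrm{st}}

\title{Invariance of the Trisection Bracket\\ by Erasing Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaidez, Cotler and Cui showed that an involutory Hopf triplet determines an invariant of closed oriented smooth 4-manifolds, computed from a trisection diagram. We give a short proof of their theorem. The triplet axiom turns any two of the three curve families into a network of module maps over the third Hopf algebra. It follows that a redundant curve can be erased from a diagram at the cost of a constant factor. This one rule gives invariance under isotopy, handle slides and reversal of curves.
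\end{abstract}

\section{Introduction}

Hopf algebras have supplied manifold invariants since the early days of quantum topology. One of the most direct constructions is Kuperberg's \cite{Kup}, which turns a Heegaard diagram of a 3-manifold into a contraction of the structure tensors of an involutory Hopf algebra. The trisection diagrams of Gay and Kirby \cite{GK} carry three families of curves instead of two, and they present 4-manifolds. Chaidez, Cotler and Cui \cite{CCC} found the matching algebraic structure, called a \emph{Hopf triplet}. They proved that the resulting contraction, the \emph{trisection bracket}, is a 4-manifold invariant after normalization.

Their proof treats the moves on diagrams one at a time. Isotopy is reduced to two-point and three-point moves \cite[Lemma 2.26]{CCC}. The two types of three-point move require two tensor identities, which come from the fundamental lemma of triplets \cite[Lemma 2.19]{CCC}. Separate computations deal with reversing a curve, with the two-point move, and with handle slides, the last in four cases \cite[\S3.1]{CCC}. The construction has since been extended to combed diagrams \cite{CCC2} and to flat bundles \cite{BC}. Over $\mathbb C$, another proof follows from the work of Meusburger, Mulevi\v{c}ius and Torzewska \cite{MMT}. They start from the same list of moves, evaluate diagrams in a graphical calculus for bimodule categories and their endofunctors, and identify Hopf triplets as a special case of their data.

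In dimension three, Costantino, Geer, Patureau-Mirand and Turaev \cite{CGPT} recovered Kuperberg's invariant from graphs of module maps on the boundary of a handlebody. They evaluate such a graph by cutting along meridian disks, and they compare two disks through a chain of successively disjoint ones \cite[\S4.2]{CGPT}. We borrow both ideas. In a trisection diagram there is an extra difficulty: after one family has been chosen for cutting, the other two still cross each other. Our observation is that the triplet axiom makes every such crossing a module map.

\subsection{Main Results}

Write $\pr{T}$ for the bracket of a trisection diagram $T$, and $g(T)$ for its genus. Let $T_\st$ be the standard genus 3 diagram of $S^4$. We prove the main theorem of \cite{CCC} (Theorem 1.1 there, made precise in Theorem 3.7 and Corollary 3.8) in the following form.

\begin{theorem}[see \S\ref{subsec:invariance}]\label{thm:main}
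Let $\mathcal H$ be a finite-dimensional involutory Hopf triplet over a field $k$ of characteristic zero. Then $\pr{T_\st}$ is a positive integer. Let $\xi$ be any cube root of it, in $k$ or in an extension of $k$. If $T$ is a trisection diagram of a closed connected oriented smooth $4$-manifold $X$, then
\[
\tau_{\mathcal H,\xi}(X):=\xi^{-g(T)}\pr{T}
\]
depends only on the oriented diffeomorphism type of $X$.
\end{theorem}

As in \cite{Kup}, we allow a family to have more curves than the genus. The proof then rests on a single rule, stated here informally.

\begin{proposition}[see \S\ref{subsec:bracket}]
If the curves of one color cut the surface into planar pieces, then adding a disjoint curve of that color multiplies the bracket by the dimension of the corresponding Hopf algebra.
\end{proposition}

\noindent Thus we may replace a cut system by any disjoint one, by first drawing the new curves and then erasing the old ones. Isotopies, handle slides and reversals are all sequences of such replacements. None of them needs its own computation, and the two-point and three-point moves do not appear.

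\begin{remark}[Inputs]
Apart from textbook facts about Hopf algebras and surfaces, we quote only the Gay--Kirby theorem, as the earlier proofs also do. The condition $\pr{T_\st}\neq0$ is a hypothesis in \cite{CCC}. Mochida \cite{Moc} has shown that it holds for all semisimple triplets. We recover this by computing the trace of an idempotent.
\end{remark}

\noindent\textbf{Organization.} There are two further sections.
\begin{itemize}
\item In \textbf{\S\ref{sec:prelim}}, we set up networks of module maps, show that the crossing is a module map, and join diagrams by chains of disjoint curve systems.
\item In \textbf{\S\ref{sec:invariants}}, we recall the bracket, prove the erasure rule, and deduce Theorem \ref{thm:main}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

The algebra that we need is collected in \S\ref{subsec:algebra}, and the topology in \S\ref{subsec:diagrams}.

\subsection{Tensor Algebra}\label{subsec:algebra}

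Fix a field $k$ of characteristic zero. All vector spaces are finite-dimensional over $k$, and all Hopf algebras are involutory, meaning that $S^2=\mathrm{Id}$. We use Sweedler notation $\Delta x=x_1\otimes x_2$. Applying $S$ to the antipode axiom gives
\begin{equation}\label{eq:involutory}
x_2S(x_1)=\epsilon(x)1 .
\end{equation}
Lemmas \ref{lem:cotrace} and \ref{lem:sphere} are standard (compare \cite{Rad} and \cite{TV}, respectively), but we include their proofs.

\subsubsection{Cotraces}

Let $H$ be a Hopf algebra. For $f\in H^*$, define operators on $H$ by
\[
r_f(h)=h_1f(h_2),\qquad \ell_f(h)=f(h_1)h_2 .
\]
Then $r_fr_{f'}=r_{ff'}$ and $\ell_{f'}\ell_f=\ell_{ff'}$. The \emph{cotrace} $C\in H$ is defined by $f(C)=\Tr r_f$.

\begin{lemma}[Cotrace]\label{lem:cotrace}
We have $\epsilon(C)=\dim H$, and $xC=\epsilon(x)C=Cx$ for all $x\in H$. For $f^1,\dots,f^m\in H^*$,
\begin{equation}\label{eq:trace}
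(f^1\cdots f^m)(C)=\Tr(r_{f^1}\cdots r_{f^m})=\Tr(\ell_{f^m}\cdots\ell_{f^1}).
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $r_\epsilon=\mathrm{Id}$. Next, $f(xC)$ is the trace of
\[
h\longmapsto h_1f(xh_2)=S(x_1)\,r_f(x_2h).
\]
By cyclicity this is also the trace of $h\mapsto r_f(x_2S(x_1)h)$, which is $\epsilon(x)f(C)$ by \eqref{eq:involutory}. Hence $xC=\epsilon(x)C$. The same statement for $H^{\mathrm{op}}$ gives $Cx=\epsilon(x)C$. If $C'$ is the cotrace of $H^{\mathrm{cop}}$, it follows that $(\dim H)C'=CC'=(\dim H)C$. So $f(C)=f(C')=\Tr\ell_f$, and \eqref{eq:trace} follows.
\end{proof}

\subsubsection{Networks}

The algebra $H$ acts on $k$ through $\epsilon$, on tensor products of left modules through $\Delta$, and on duals by $(xf)(v)=f(S(x)v)$. We read pictures from top to bottom.

\begin{definition}[Network]\label{def:network}
An \emph{$H$-network} on an oriented surface is a finite embedded graph made of the following pieces.
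\begin{itemize}
\item[(a)] (Strands) The edges are directed arcs or circles, each labeled by a left $H$-module. A horizontal row of points on strands, read from left to right, stands for a tensor product. A strand labeled $M$ contributes $M$ if it runs downward and $M^*$ if it runs upward. The empty row stands for $k$.
\item[(b)] (Coupons) The vertices are copies of a standard rectangle, embedded so as to preserve orientation. Arcs end on their top and bottom sides. Each coupon is labeled by an $H$-linear map from its top row to its bottom row.
\end{itemize}
The \emph{value} of the network is the ordinary tensor contraction of the coupon labels along the arcs, times $\dim M$ for each circle labeled $M$. It depends only on the abstract labeled graph.
\end{definition}

Let $\delta$ be a based oriented embedded circle that misses the coupons and is transverse to the strands. View a neighborhood of $\delta$ so that $\delta$ runs from left to right. The intersection points then form a row, whose module we call $M_\delta$. To \emph{insert $x\in H$ along $\delta$} is to cut the strands at these points and put the operator $x:M_\delta\to M_\delta$ into the contraction, from the upper side of $\delta$ to the lower side.

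\begin{lemma}[Spheres]\label{lem:sphere}
For an $H$-network on a disjoint union of spheres, inserting $x$ along $\delta$ multiplies the value by $\epsilon(x)$.
\end{lemma}

\begin{proof}
The circle $\delta$ bounds a disk on its upper side. Draw this disk as a rectangle in the plane, with the row $M_\delta$ on its bottom side, the coupons upright, and the height function generic on the strands. Slice it horizontally. This writes the contraction inside the disk as a composite of tensor products of identities, coupon labels, and the canonical maps
\[
M^*\otimes M\to k,\qquad k\to M\otimes M^*,\qquad M\otimes M^*\to k,\qquad k\to M^*\otimes M .
\]
The first two are $H$-linear by the antipode axiom. The last two are the first two for $M^*$, under the canonical isomorphism $M\cong M^{**}$, which is $H$-linear because $S^2=\mathrm{Id}$. So the disk contributes an $H$-linear map $k\to M_\delta$, that is, a vector $v$ with $xv=\epsilon(x)v$.
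\end{proof}

\subsubsection{Hopf Triplets}

A \emph{skew pairing} $A\otimes B\to k$ is a bilinear form that induces a Hopf algebra map $A\to B^{*,\mathrm{cop}}$. Explicitly,
\[
\pr{aa',b}=\pr{a,b_1}\pr{a',b_2},\qquad \pr{a,bb'}=\pr{a_2,b}\pr{a_1,b'},
\]
\[
\pr{1,b}=\epsilon(b),\qquad \pr{a,1}=\epsilon(a),\qquad \pr{Sa,b}=\pr{a,Sb}.
\]
Its \emph{Drinfeld double} $D(A,B)$ is a Hopf algebra on $A\otimes B$; see \cite{DT}. It contains $A$ and $B$ as Hopf subalgebras, with $a\cdot b=a\otimes b$ and $b\cdot a=\pr{a_1,b_1}\,a_2\cdot b_2\,\pr{Sa_3,b_3}$. Since $\pr{Sa_1,b_1}\pr{a_2,b_2}=\epsilon(a)\epsilon(b)$, this gives
\begin{equation}\label{eq:double}
\pr{a_1,b_1}\,a_2\cdot b_2=b_1\cdot a_1\,\pr{a_2,b_2}.
\end{equation}

\begin{definition}[Hopf Triplet \cite{CCC}]
A \emph{Hopf triplet} $\mathcal H$ is given by Hopf algebras $H_\alpha,H_\beta,H_\kappa$ and skew pairings on $H_\alpha\otimes H_\beta$, $H_\beta\otimes H_\kappa$ and $H_\kappa\otimes H_\alpha$, such that
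\[
D(H_\alpha^{\mathrm{op}},H_\beta^{\mathrm{cop}})\to H_\kappa^*,\qquad a\otimes b\longmapsto\big(c\mapsto\pr{c_1,a}\pr{b,c_2}\big)
\]
is a Hopf algebra map, and likewise after cyclically permuting $\alpha,\beta,\kappa$.
\end{definition}

From now on we fix a triplet. The letters $a,b,c$ denote elements of $H_\alpha,H_\beta,H_\kappa$. For each \emph{color} $\gamma\in\{\alpha,\beta,\kappa\}$, let $C_\gamma$ be the cotrace of $H_\gamma$ and let $d_\gamma=\dim H_\gamma$.

In $D(H_\alpha^{\mathrm{op}},H_\beta^{\mathrm{cop}})$, relation \eqref{eq:double} holds with $b_1$ and $b_2$ exchanged. Mapping it to $H_\kappa^*$ and evaluating at $c$, we get
\begin{equation}\label{eq:triangle}
\pr{a_1,b_2}\pr{b_1,c_2}\pr{c_1,a_2}=\pr{a_2,b_1}\pr{b_2,c_1}\pr{c_2,a_1}.
\end{equation}
This cyclically symmetric identity is all that we need from the doubles.

The skew pairing rules make $V=H_\alpha$ and $W=H_\beta$ into left $H_\kappa$-modules, with
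\[
c\cdot a=a_1\pr{c,a_2},\qquad c\cdot b=\pr{b_1,c}\,b_2 .
\]
The next map is modeled on the usual braiding of comodules defined by a bilinear form.

\begin{lemma}[Crossing]\label{lem:crossing}
The maps $R:V\otimes W\to W\otimes V$ and $\bar R:W\otimes V\to V\otimes W$ given by
\[
R(a\otimes b)=\pr{a_2,b_1}\,b_2\otimes a_1,\qquad \bar R(b\otimes a)=\pr{Sa_2,b_1}\,a_1\otimes b_2
\]
are $H_\kappa$-linear.
\end{lemma}

\begin{proof}
From the definitions,
\begin{align*}
R\big(c\cdot(a\otimes b)\big)&=\pr{a_2,b_2}\pr{b_1,c_2}\pr{c_1,a_3}\;b_3\otimes a_1,\\
c\cdot R(a\otimes b)&=\pr{a_3,b_1}\pr{b_2,c_1}\pr{c_2,a_2}\;b_3\otimes a_1 .
\end{align*}
These agree by \eqref{eq:triangle}. Also $\bar RR(a\otimes b)=\pr{a_3S(a_2),b_1}\,a_1\otimes b_2=a\otimes b$ by \eqref{eq:involutory}. So $\bar R=R^{-1}$ is $H_\kappa$-linear as well.
\end{proof}

\subsection{Trisection Diagrams}\label{subsec:diagrams}

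Let $\Sigma$ be a closed connected oriented surface of genus $g$. A \emph{family} is a finite set of disjoint, smoothly embedded, oriented circles in $\Sigma$. \emph{Surgery} along a family means cutting $\Sigma$ along its curves and capping the new boundary circles with disks. The family is \emph{complete} if surgery yields a disjoint union of spheres. It is a \emph{cut system} if surgery yields one sphere, in which case it has $g$ curves. By the Jordan curve theorem, a complete family stays complete when a disjoint curve is added.

\begin{definition}[Diagrams]
A \emph{diagram} $T=(\Sigma,\alpha,\beta,\kappa)$ consists of three families that meet only in transverse double points, called \emph{crossings}. It is a \emph{trisection diagram} if the families are cut systems and, for some $n=n(T)$, any two of them form a Heegaard diagram of $\#^n(S^1\times S^2)$.
\end{definition}

\begin{definition}[Moves]
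We use the following operations on diagrams of cut systems.
\begin{itemize}
\item[(a)] (Isotopy) Each family moves by its own smooth isotopy.
\item[(b)] (Handle Slide) Join two curves of one family by an arc whose interior misses that family. A thin neighborhood of the two curves and the arc is a pair of pants, with one boundary circle parallel to each curve. Replace one of the two curves by the third boundary circle.
\item[(c)] (Stabilization) Replace $T$ by the connect sum $T\#T_\st$, formed along disks that miss the curves. Here $T_\st$ is the connect sum of three torus diagrams, one for each color. In the summand for $\gamma$, the curves of the other two colors are parallel and the $\gamma$-curve meets each of them once.
\end{itemize}
\end{definition}

A trisection diagram presents a closed oriented smooth 4-manifold, for which the orientations of the curves are irrelevant.

\begin{theorem}[{\cite[Theorems 4 and 11, Corollary 12]{GK}}]\label{thm:GK}
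Every closed connected oriented smooth $4$-manifold has a trisection diagram. Up to the orientations of the curves, any two of its diagrams are related by a finite sequence of oriented diffeomorphisms, isotopies, handle slides, stabilizations and their inverses.
\end{theorem}

Call two triples of cut systems $(\alpha,\beta,\kappa)$ and $(\alpha',\beta',\kappa')$ on $\Sigma$ \emph{adjacent} if
\[
\alpha\cap\alpha'=\beta\cap\beta'=\kappa\cap\kappa'=\emptyset .
\]
Their \emph{union} is then the triple of families $(\alpha\cup\alpha',\beta\cup\beta',\kappa\cup\kappa')$.

\begin{lemma}[Chains]\label{lem:chain}
Let $T$ and $T'$ be diagrams of cut systems on $\Sigma$, related by isotopies, handle slides and reversals of curves. Then there are triples of cut systems $T=T^0,T^1,\dots,T^m=T'$ such that consecutive triples are adjacent and their union is a diagram.
\end{lemma}

\begin{proof}
We first ignore transversality. A \emph{push-off} of a triple is obtained by moving every curve slightly to one side. If two triples differ by reversing curves, then a push-off of the first is adjacent to both. The same holds for a handle slide and a sufficiently close push-off, because the new curve is disjoint from all the old curves of its color. For an isotopy $T_t$, a push-off of $T_s$ is adjacent to $T_t$ for all $t$ near $s$. By compactness, there are $0=t_0<\dots<t_l=1$ such that each pair $T_{t_{i-1}},T_{t_i}$ has a common adjacent triple.

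Concatenating, we get a chain of adjacent triples from $T$ to $T'$ with $m\ge2$. Now apply a small generic perturbation to $T^1,\dots,T^{m-1}$. Adjacency is an open condition, so it persists. Each union of consecutive triples involves at most one of the fixed diagrams $T^0$ and $T^m$, so it becomes a diagram.
\end{proof}

\section{4-Manifold Invariants}\label{sec:invariants}

In \S\ref{subsec:bracket}, we express the bracket as the value of a network and prove the erasure rule. In \S\ref{subsec:invariance}, we normalize the bracket and finish the proof of Theorem \ref{thm:main}.

\subsection{Trisection Bracket}\label{subsec:bracket}

The bracket of \cite[Definition 3.1]{CCC} makes sense for every diagram.

\begin{definition}[Bracket]\label{def:bracket}
The scalar $\pr{T}=\pr{\alpha,\beta,\kappa}\in k$ is the following contraction.
\begin{itemize}
\item[(a)] (Curves) A curve of color $\gamma$ with $m$ crossings carries the iterated coproduct of $C_\gamma$ in $H_\gamma^{\otimes m}$, which is $\epsilon(C_\gamma)$ if $m=0$. The tensor factors are assigned to the crossings in their order along the curve, starting from a base point.
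\item[(b)] (Crossings) List the colors at a crossing as $(\alpha,\beta)$, $(\beta,\kappa)$ or $(\kappa,\alpha)$. The crossing is \emph{positive} if the two tangent vectors, in this order, form a positive basis. Its two tensor factors $x,y$ are contracted to $\pr{x,y}$ if it is positive, and to $\pr{Sx,y}=\pr{x,Sy}$ otherwise.
\end{itemize}
\end{definition}

The base points do not matter, by \eqref{eq:trace} and the cyclicity of the trace. Listing the crossings backward on every curve would amount to reversing all the curves, which has no effect by Proposition \ref{prop:properties}(a) below. Like the notion of a triplet, the definition is symmetric under cyclic permutation of the colors.

We turn $\alpha\cup\beta$ into an $H_\kappa$-network $N$ on $\Sigma$. Label the $\alpha$-curves by $V$ and direct their strands \emph{against} their orientation. Label the $\beta$-curves by $W$ and direct their strands \emph{along} their orientation. Replace each $\alpha\beta$-crossing by a small coupon through which both strands run downward. The top row of this coupon is $V\otimes W$ if the crossing is positive, and $W\otimes V$ if it is negative (Figure \ref{fig:crossings}). Label it by $R$ or $\bar R$ accordingly. Lemma \ref{lem:crossing} says that $N$ is an $H_\kappa$-network.

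\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,>=stealth]
\draw[red,->] (1,-1) node[below]{$\alpha$} -- (-1,1) node[above]{$V$};
\draw[blue,->] (1,1) node[above]{$W$} -- (-1,-1) node[below]{$\beta$};
\node[draw,fill=white,minimum width=1.1cm] at (0,0) {$R$};
\begin{scope}[xshift=4cm]
\draw[red,->] (0,-1) node[below]{$\alpha$} -- (0,1) node[above]{$V$};
\draw[green!50!black,->] (-1,0) -- (1,0) node[right]{$\kappa$};
\end{scope}
\begin{scope}[xshift=8cm]
\draw[blue,->] (0,1) node[above]{$W$} -- (0,-1) node[below]{$\beta$};
\draw[green!50!black,->] (-1,0) -- (1,0) node[right]{$\kappa$};
\end{scope}
\end{tikzpicture}
\caption{The three positive crossings. The arrows show the orientations of the curves. In each picture the strands of $N$ run downward.}
\label{fig:crossings}
\end{figure}

\begin{lemma}[Network Form]\label{lem:network}
The bracket $\pr{T}$ is the value of $N$ with $C_\kappa$ inserted along every $\kappa$-curve.
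\end{lemma}

\begin{proof}
In both contractions, expand the coproducts of $C_\kappa$ into pure tensors. At each $\alpha\beta$-crossing, expand the relevant form, $\pr{a,b}$ or $\pr{Sa,b}$, as a sum of products $p(a)q(b)$. We compare corresponding terms.

In a term of $\pr{T}$, an $\alpha$- or $\beta$-curve carries a linear form $f^j$ at its $j$-th crossing, and it contributes the factor $(f^1\cdots f^m)(C_\gamma)$. We claim that the network has the operator $r_{f^j}$ at this crossing on an $\alpha$-strand, and $\ell_{f^j}$ on a $\beta$-strand, acting in the direction of the strand.

At an $\alpha\beta$-crossing this is the definition of $R$ and $\bar R$, whose terms are $r_p\otimes\ell_q$ up to the flip of the factors. Now consider a crossing with a $\kappa$-curve that carries the factor $c$. If it is positive, the strand runs downward (Figure \ref{fig:crossings}), and $c$ acts as $r_{\pr{c,-}}$ on $V$ or as $\ell_{\pr{-,c}}$ on $W$. If it is negative, the strand runs upward, and $c$ acts on the dual module by the transpose of $Sc$. In the direction of the strand, this is $r_{\pr{Sc,-}}$ or $\ell_{\pr{-,Sc}}$. The claim follows.

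An $\alpha$-strand meets its crossings in the order $m,\dots,1$, and a $\beta$-strand in the order $1,\dots,m$. So they contribute $\Tr(r_{f^1}\cdots r_{f^m})$ and $\Tr(\ell_{f^m}\cdots\ell_{f^1})$ respectively. By \eqref{eq:trace}, these are the factors in $\pr{T}$.
\end{proof}

\begin{proposition}[Erasure]\label{prop:erasure}
Let $(\Sigma,\alpha,\beta,\kappa\cup\delta)$ be a diagram, where $\kappa$ is complete and $\delta$ is one further curve. Then
\[
\pr{\alpha,\beta,\kappa\cup\delta}=d_\kappa\,\pr{\alpha,\beta,\kappa}.
\]
The corresponding statements hold for the colors $\alpha$ and $\beta$.
\end{proposition}

\begin{proof}
By cyclic symmetry it is enough to treat the color $\kappa$. We compute both brackets by Lemma \ref{lem:network}.

Let $\kappa_i$ be a curve of $\kappa$, and put $M=M_{\kappa_i}$. Choose a basis $\{v^j\}$ of $C_\kappa M$, and define $w^j\in M^*$ by
\[
C_\kappa u=\sum_j w^j(u)\,v^j\qquad(u\in M).
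\]
Since $cC_\kappa=\epsilon(c)C_\kappa=C_\kappa c$, the maps $v^j:k\to M$ and $w^j:M\to k$ are $H_\kappa$-linear.

Expand the insertion along every $\kappa_i$ in this way. Each resulting term of $\pr{\alpha,\beta,\kappa}$ is the value of an $H_\kappa$-network on the surface obtained by surgery along $\kappa$. To see this, put a coupon $w^j$ in the disk capping the upper side of $\kappa_i$, and a coupon $v^j$ in the disk capping the lower side. The curve $\kappa_i$ runs clockwise around the first disk and counterclockwise around the second, just as the top and bottom rows of a coupon do. So the cut strands can be joined to these coupons without crossings.

The surgered surface is a disjoint union of spheres, and $\delta$ is a circle on one of them. By Lemma \ref{lem:sphere}, inserting $C_\kappa$ along $\delta$ multiplies every term by $\epsilon(C_\kappa)=d_\kappa$.
\end{proof}

\begin{proposition}[Properties of the Bracket]\label{prop:properties}
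On diagrams of cut systems, the bracket behaves as follows.
\begin{itemize}
\item[(a)] (Moves) It is unchanged by isotopies, handle slides and reversals of curves.
\item[(b)] (Diffeomorphism) It is unchanged by oriented diffeomorphisms.
\item[(c)] (Connect Sum) It satisfies $\pr{T\#T'}=\pr{T}\pr{T'}$.
\end{itemize}
\end{proposition}

\begin{proof}
For (a), Lemma \ref{lem:chain} reduces us to adjacent diagrams $T$ and $T'$ whose union is a diagram. This union is obtained from either one by adding $g$ curves of each color, one at a time, to complete families. Proposition \ref{prop:erasure} therefore gives
\[
(d_\alpha d_\beta d_\kappa)^g\,\pr{T}=\pr{T\cup T'}=(d_\alpha d_\beta d_\kappa)^g\,\pr{T'},
\]
and the dimensions are nonzero in $k$. For (b), the two contractions are identical. For (c), the contraction for $T\#T'$ is the disjoint union of those for $T$ and $T'$.
\end{proof}

\subsection{Normalization and Invariance}\label{subsec:invariance}

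Only stabilization remains.

\begin{lemma}[Stabilization]\label{lem:stab}
The bracket $\pr{T_\st}$ is a positive integer.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:properties}(c) and cyclic symmetry, it suffices to consider the torus summand in which $\alpha$ and $\beta$ are parallel. Orient them so that both crossings with $\kappa$ are positive. By Lemma \ref{lem:network}, the bracket is the trace of $C_\kappa$ on $V\otimes W$. The element $C_\kappa/d_\kappa$ is idempotent by Lemma \ref{lem:cotrace}, and it fixes $1\otimes1$. So the bracket is $d_\kappa$ times the rank of a nonzero projection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:stab} we have $\xi\neq0$. By Proposition \ref{prop:properties}, the scalar $\xi^{-g(T)}\pr{T}$ is independent of the orientations of the curves, and it is unchanged by oriented diffeomorphisms, isotopies and handle slides. A stabilization multiplies it by $\xi^{-3}\pr{T_\st}=1$. Theorem \ref{thm:GK} now shows that it depends only on $X$.
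\end{proof}

\begin{remark}[Values in $k$]
A stabilization raises $n(T)$ by one, and the other moves preserve it. The same proof therefore shows that $\pr{T_\st}^{-n(T)}\pr{T}$ is an invariant of $X$. It lies in $k$ for every triplet, whether or not $k$ contains a cube root of $\pr{T_\st}$. Since $\chi(X)=2+g(T)-3n(T)$, it equals $\xi^{\chi(X)-2}\,\tau_{\mathcal H,\xi}(X)$.
\end{remark}

\end{document}
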